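\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The cross-intersection theorem for vector spaces]{The cross-intersection theorem for vector spaces via a variance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suda and Tanaka used semidefinite programming to show that cross-intersecting families $\mathscr{F}$ and $\mathscr{G}$ of $k$- and $\ell$-dimensional subspaces of $\mathbb{F}_q^n$ satisfy $|\mathscr{F}||\mathscr{G}|\leqslant\gauss{n-1}{k-1}\gauss{n-1}{\ell-1}$ whenever $k,\ell\leqslant n/2$.
We give a short self-contained proof, which combines the Cauchy--Schwarz inequality with one variance inequality.
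The extremal families are determined directly, without the Erd\H{o}s--Ko--Rado theorem for vector spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is a vector space of dimension $n$ over $\mathbb{F}_q$, and $\Omega_k$ stands for the set of its $k$-dimensional subspaces.
We refer to the elements of $\Omega_1$ as \emph{points}, and call subspaces $x$ and $y$ \emph{disjoint} when $x\cap y=0$.
A pair of families $\mathscr{F},\mathscr{G}$ is \emph{cross-intersecting} if no member of $\mathscr{F}$ is disjoint from a member of $\mathscr{G}$.
A single family is \emph{intersecting} if no two of its members are disjoint.
The purpose of this note is to give a simple proof of the following theorem.\footnote{We write $\gauss{a}{b}$ for the number of $b$-dimensional subspaces of $\mathbb{F}_q^a$.}

\begin{thm}[Suda and Tanaka \cite{ST}]\label{main}
For $1\leqslant k,\ell\leqslant n/2$, every cross-intersecting pair $\mathscr{F}\subseteq\Omega_k$, $\mathscr{G}\subseteq\Omega_\ell$ satisfies
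\begin{equation*}
	|\mathscr{F}||\mathscr{G}|\leqslant\gauss{n-1}{k-1}\gauss{n-1}{\ell-1}.
\end{equation*}
The bound is attained in exactly the following cases:
\begin{enumerate}
\item[(i)] $\mathscr{F}$ and $\mathscr{G}$ consist of all the members of $\Omega_k$ and $\Omega_\ell$, respectively, that contain one and the same point $z$;
\item[(ii)] $n=2k=2\ell$, and both families consist of all the $k$-dimensional subspaces of one and the same $z\in\Omega_{2k-1}$.
\end{enumerate}
\end{thm}

\noindent
The corresponding bound for sets is due to Pyber \cite{Pyber} and to Matsumoto and Tokushige \cite{MT}.
Taking $\mathscr{F}=\mathscr{G}$ gives the $q$-Erd\H{o}s--Ko--Rado theorem \cite{Hsieh,FW} together with its extremal families \cite{Newman,GN,Tanaka}.
Parts of Theorem \ref{main} have other proofs.
Tokushige \cite{Tokushige} treated $k=\ell$ with eigenvalues.
The results of Cao, Lu, Lv and Wang \cite{CLLW} apply when $n\geqslant k+\ell+2$, and those of Wen and Lv also apply when $q\geqslant3$ and $n=k+\ell+1$; see the account in \cite[Section 1]{ShT}.
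Suda \cite{Suda} recently gave a short counting argument for larger $n$.
To our knowledge, the only earlier proof covering the whole range is the original one, whose method was developed further for sets in \cite{STT,TT}.

The proof in \cite{ST} constructs a one-parameter family of dual solutions to a semidefinite program, verifies it on $2\times2$ blocks for small values of the parameter, and takes the extremal families from the $q$-Erd\H{o}s--Ko--Rado theorem.
We borrow one idea from it: the number of disjoint pairs \emph{within} a family is nonnegative, and this fact should enter the estimate.
The simplification comes from treating the two families differently.
If the product reaches the bound, then one of them, say $\mathscr{G}$, is at least as large as its counterpart in (i).
Knowing this, we need only a comparison of two quadratic forms on $\Omega_k$, which reduces to the inequality $\frac14<\frac12$.
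For the case of equality we follow Godsil and Newman \cite{GN} in writing the characteristic function of $\mathscr{F}$ as a sum of weights of points.
We then look at the points of largest weight, which handles $n>2k$ and $n=2k$ together.
Apart from linear algebra, the only result we quote is the $q$-binomial theorem.

\section{A variance inequality}

Fix $1\leqslant k,\ell\leqslant n/2$, in either order of size, and let $a,b\in\{k,\ell\}$.
For real functions $f,g$ on $\Omega_a$, let $\E f$ be the average of $f$, and put $\langle f,g\rangle=\E(fg)$ and $\Var f=\|f\|^2-(\E f)^2$.
The proportion of members of $\Omega_a$ containing a given point is
\begin{equation*}
	p_a=\gauss{n-1}{a-1}\gauss{n}{a}^{-1}=\frac{q^a-1}{q^n-1}.
\end{equation*}
Define $K_{a,b}\colon\mathbb{R}^{\Omega_b}\to\mathbb{R}^{\Omega_a}$ by letting $(K_{a,b}f)(y)$ be the average of $f(x)$ over the $x\in\Omega_b$ disjoint from $y$.
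The number of these $x$ does not depend on $y$, so $\langle g,K_{a,b}f\rangle$ is the average of $g(y)f(x)$ over all disjoint pairs $(y,x)\in\Omega_a\times\Omega_b$.
Hence $K_{b,a}$ is the adjoint of $K_{a,b}$, and $\E(K_{a,b}f)=\E f$.

We say that $f\in\mathbb{R}^{\Omega_k}$ has \emph{degree at most one} if there is $w\colon\Omega_1\to\mathbb{R}$ such that
\begin{equation}\label{weights}
	f(x)=\sum_{u\in\Omega_1,\ u\subseteq x}w(u)\qquad(x\in\Omega_k).
\end{equation}
The next two statements are proved in Sections \ref{sec: variance} and \ref{sec: degree one}, respectively.

\begin{thm}\label{variance}
Every $f\in\mathbb{R}^{\Omega_k}$ satisfies
\begin{equation*}
	(1-p_\ell)\Var(K_{\ell,k}f)\leqslant p_kp_\ell\bigl(\|f\|^2-\langle f,K_{k,k}f\rangle\bigr),
\end{equation*}
with equality only if $f$ has degree at most one.
\end{thm}

\begin{prop}\label{degree one}
Let $\mathscr{F}\subseteq\Omega_k$ be a nonempty intersecting family whose characteristic function has degree at most one.
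Then either the members of $\mathscr{F}$ have a common point, or $\mathscr{F}=\{x\in\Omega_k:x\subseteq z\}$ for a subspace $z$ with $k<\dim z<2k$.
\end{prop}

\noindent
Granting these, we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The pairs in (i) and (ii) are cross-intersecting and attain the bound.
Conversely, let $f,g$ be the characteristic functions of a cross-intersecting pair $\mathscr{F},\mathscr{G}$, and put $\alpha=\E f$ and $\beta=\E g$.
We assume that $\alpha\beta\geqslant p_kp_\ell$, and must show that (i) or (ii) holds.
Exchanging the two families if necessary, we may assume that $\beta\geqslant p_\ell$.

The function $h=K_{\ell,k}f$ has average $\alpha$ and vanishes on $\mathscr{G}$.
By the Cauchy--Schwarz inequality,
\begin{equation*}
	\alpha^2=\langle 1-g,h\rangle^2\leqslant(1-\beta)(\alpha^2+\Var h).
\end{equation*}
Rearranging this, and using in turn $\beta\geqslant p_\ell$, Theorem \ref{variance} and $f\geqslant0$, we get
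\begin{equation}\label{chain}
	\alpha^2\beta\leqslant(1-\beta)\Var h\leqslant(1-p_\ell)\Var h\leqslant p_kp_\ell\bigl(\alpha-\langle f,K_{k,k}f\rangle\bigr)\leqslant p_kp_\ell\,\alpha.
\end{equation}
Hence $\alpha\beta\leqslant p_kp_\ell$, which proves the bound.

By our assumption, all the terms of \eqref{chain} are equal and positive.
Thus $\beta=p_\ell$ and $\alpha=p_k$, the function $f$ has degree at most one, and $\langle f,K_{k,k}f\rangle=0$.
The last condition says that $\mathscr{F}$ is intersecting, so Proposition \ref{degree one} applies.

Suppose that the members of $\mathscr{F}$ share a point $z$.
As $\alpha=p_k$, every member of $\Omega_k$ through $z$ belongs to $\mathscr{F}$.
Since $n\geqslant k+\ell$, any $y\in\Omega_\ell$ missing $z$ is disjoint from one of these.
So all members of $\mathscr{G}$ contain $z$, and $\beta=p_\ell$ gives (i).

Otherwise $\mathscr{F}=\{x\in\Omega_k:x\subseteq z\}$ with $k<\dim z<2k$.
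Then $k\geqslant2$, and $\gauss{n-1}{k-1}=|\mathscr{F}|\leqslant\gauss{2k-1}{k}=\gauss{2k-1}{k-1}$ forces $n=2k$ and $\dim z=2k-1$.
Each $y\in\mathscr{G}$ meets every $k$-dimensional subspace of $z$, so $\dim(y\cap z)\geqslant k$.
As $\ell\leqslant n/2=k$, this means that $\ell=k$ and $y\subseteq z$.
Now $\beta=p_\ell$ gives (ii).
\end{proof}

\begin{rem}
The usual eigenvalue method (cf.~\cite{Tokushige} and \cite[Lemma 16]{ShT}) yields
\begin{equation*}
	\frac{\alpha\beta}{(1-\alpha)(1-\beta)}\leqslant\frac{p_kp_\ell}{(1-p_k)(1-p_\ell)}.
\end{equation*}
When $k\ne\ell$, this does not exclude that $\alpha=\beta$ is slightly larger than $\sqrt{p_kp_\ell}$.
Theorem \ref{variance} in effect removes the factors $1-\alpha$ and $1-p_k$.
\end{rem}

\section{Triangularization}

The eigenvalues that we need are known; see \cite{FW} and \cite[Section 3]{ST}.
We derive them from a triangular form, by a standard argument in the spirit of \cite{Wilson,FW} which requires no eigenvectors.

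For a subspace $s$, put $e_s(x)=1$ if $s\subseteq x$, and $e_s(x)=0$ otherwise.
We use the same symbol for this function on $\Omega_k$ and on $\Omega_\ell$.
Let $L_i^a\subseteq\mathbb{R}^{\Omega_a}$ be the span of the $e_s$ with $\dim s\leqslant i$, so that $L_{-1}^a=0$.
Note that $L_0^k$ consists of the constants and that $L_k^k=\mathbb{R}^{\Omega_k}$.
Since $\sum_{u\in\Omega_1}e_u$ is a nonzero constant, $L_1^k$ is the space of functions of degree at most one.

\begin{lem}\label{triangular}
Let $a,b\in\{k,\ell\}$, $0\leqslant i\leqslant k$ and $s\in\Omega_i$.
Then
\begin{equation*}
	K_{a,b}e_s\in\theta_i^{a,b}e_s+L_{i-1}^a,\qquad\text{where}\quad\theta_i^{a,b}=(-1)^i\prod_{j=0}^{i-1}\frac{q^b-q^j}{q^{n-j}-q^a}.
\end{equation*}
\end{lem}

\begin{proof}
The value $(K_{a,b}e_s)(y)$ is the probability that a random $x\in\Omega_b$ disjoint from $y$ contains $s$.
It is $0$ if $s\cap y\ne0$.
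By symmetry, it takes one value $\pi$ for all $s\in\Omega_i$ disjoint from $y$.
So $\pi$ is the number of $i$-dimensional subspaces of $x$ divided by the number of those of $V$ that are disjoint from $y$.
Counting ordered bases gives $\pi=\prod_{j=0}^{i-1}(q^b-q^j)/(q^n-q^{a+j})$.

Next, with $d=\dim(s\cap y)$, the $q$-binomial theorem gives
\begin{equation*}
	\sum_{t\subseteq s}(-1)^{\dim t}q^{\binom{\dim t}{2}}e_t(y)=\sum_{r=0}^d(-1)^rq^{\binom r2}\gauss{d}{r}=\prod_{j=0}^{d-1}(1-q^j),
\end{equation*}
which is $1$ if $d=0$ and $0$ otherwise.
Hence $K_{a,b}e_s$ is $\pi$ times the sum on the left.
The term $t=s$ has coefficient $(-1)^iq^{\binom i2}\pi=\theta_i^{a,b}$, and the other terms lie in $L_{i-1}^a$.
\end{proof}

Write $\lambda_i=\theta_i^{k,k}$ and $\mu_i=\theta_i^{\ell,\ell}$, and observe that $\theta_i^{k,\ell}\theta_i^{\ell,k}=\lambda_i\mu_i$.
Let $E_i$ be the orthogonal complement of $L_{i-1}^k$ in $L_i^k$, so that $\mathbb{R}^{\Omega_k}=E_0\oplus\dots\oplus E_k$.

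\begin{prop}\label{eigenvalues}
On $E_i$, the operators $K_{k,k}$ and $K_{k,\ell}K_{\ell,k}$ act as the scalars $\lambda_i$ and $\lambda_i\mu_i$, respectively.
\end{prop}

\begin{proof}
Let $T$ be either operator minus the stated scalar.
By Lemma \ref{triangular}, $T$ maps $L_i^k$ into $L_{i-1}^k$.
As $T$ is self-adjoint and preserves $L_{i-1}^k$, the space $TE_i$ is also orthogonal to $L_{i-1}^k$.
Hence $TE_i=0$.
\end{proof}

\section{Proof of Theorem \ref{variance}}\label{sec: variance}

Write $f=f_0+\dots+f_k$ with $f_i\in E_i$.
Since $\lambda_0=\mu_0=1$ and $f_0=\E f$, Proposition \ref{eigenvalues} gives
\begin{equation*}
	\Var(K_{\ell,k}f)=\sum_{i=1}^k\lambda_i\mu_i\|f_i\|^2,\qquad
	\|f\|^2-\langle f,K_{k,k}f\rangle=\sum_{i=1}^k(1-\lambda_i)\|f_i\|^2.
\end{equation*}
We have $\lambda_1=-p_k/(1-p_k)$ and $\mu_1=-p_\ell/(1-p_\ell)$, so that $p_kp_\ell/(1-p_\ell)=\lambda_1\mu_1/(1-\lambda_1)$.
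It is therefore enough to show that
\begin{equation}\label{comparison}
	\frac{\lambda_i\mu_i}{\lambda_1\mu_1}\leqslant\frac{1-\lambda_i}{1-\lambda_1}\qquad(i=1,\dots,k),
\end{equation}
with strict inequality for $i\geqslant2$.

For $i=1$ both sides are $1$.
For $a\in\{k,\ell\}$ and $0\leqslant j<a$, the assumption $n\geqslant2a$ gives
\begin{equation*}
	0<\frac{q^a-q^j}{q^{n-j}-q^a}\leqslant\frac{q^a-q^j}{q^{2a-j}-q^a}=q^{j-a}\leqslant\frac12,
\end{equation*}
and $\mu_i=0$ for $i>\ell$.
Thus $|\lambda_i|$ and $|\mu_i|$ start at $1$ and are at least halved at each step.
For $i\geqslant2$, the left side of \eqref{comparison} is then at most $\frac14$, while the right side is at least $(1-\frac14)/(1+\frac12)=\frac12$.
\qed

\section{Proof of Proposition \ref{degree one}}\label{sec: degree one}

We may assume that $k\geqslant2$, since otherwise $|\mathscr{F}|=1$.
In this section a subspace is identified with its set of points.
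Write the characteristic function $f$ of $\mathscr{F}$ in the form \eqref{weights}, and let $P$ be the set of points at which $w$ is largest.
We claim that
\begin{equation}\label{closure}
	x\in\mathscr{F},\ u\in P\setminus x\quad\Longrightarrow\quad x+u\subseteq P.
\end{equation}

Put $m=x+u$, and first take $v\in m\setminus x$.
Choose $x'\in\Omega_k$ uniformly at random among those that contain $v$ and are disjoint from $x$; they exist because $n\geqslant2k$.
Then $f(x')=0$, as $\mathscr{F}$ is intersecting, and $v$ is the only point of $x'$ in $m$.
The stabilizer of $x$ and $v$ in $GL(V)$ is transitive on the points outside $m$, so each of them lies in $x'$ with the same probability $\gamma=(q^k-q)/(q^n-q^{k+1})$.
Taking the expectation of $f(x')$ gives
\begin{equation*}
	0=w(v)+\gamma\sum_{v'\notin m}w(v').
\end{equation*}
Hence $w$ is constant on $m\setminus x$, and so $m\setminus x\subseteq P$.

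Now take $v\in x$, and let $x''$ be a $k$-dimensional subspace of $m$ that misses $v$.
The sets $x''\setminus x$ and $x\setminus x''$ have the same size, the first lies in $P$, and the second contains $v$.
If $v\notin P$, it follows that $f(x'')>f(x)=1$, which is impossible.
This proves \eqref{closure}.

If every member of $\mathscr{F}$ contains $P$, then the members have a common point.
Otherwise, by \eqref{closure}, there are $x_0\in\mathscr{F}$ and $m\in\Omega_{k+1}$ with $x_0\subseteq m\subseteq P$.
Comparing the weight of any $x\in\Omega_k$ with that of $x_0$, we see that $x\in\mathscr{F}$ if and only if $x\subseteq P$.
Let $z$ be a maximal subspace with $m\subseteq z\subseteq P$.
If there were a point $u\in P\setminus z$, then \eqref{closure}, applied to all the $k$-dimensional subspaces of $z$, would give $z+u\subseteq P$, contrary to maximality.
Thus $P=z$ and $\mathscr{F}=\{x\in\Omega_k:x\subseteq z\}$.
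Finally, $\dim z>k$ because $m\subseteq z$, and $\dim z<2k$ because $\mathscr{F}$ is intersecting.
\qed

\begin{thebibliography}{99}

\bibitem{CLLW}
M. Cao, M. Lu, B. Lv and K. Wang,
$r$-cross $t$-intersecting families for vector spaces,
J. Combin. Theory Ser. A 193 (2023) 105688.

\bibitem{FW}
P. Frankl and R. M. Wilson,
The Erd\H{o}s--Ko--Rado theorem for vector spaces,
J. Combin. Theory Ser. A 43 (1986) 228--236.

\bibitem{GN}
C. D. Godsil and M. W. Newman,
Independent sets in association schemes,
Combinatorica 26 (2006) 431--443.

\bibitem{Hsieh}
W. N. Hsieh,
Intersection theorems for systems of finite vector spaces,
Discrete Math. 12 (1975) 1--16.

\bibitem{MT}
M. Matsumoto and N. Tokushige,
The exact bound in the Erd\H{o}s--Ko--Rado theorem for cross-intersecting families,
J. Combin. Theory Ser. A 52 (1989) 90--97.

\bibitem{Newman}
M. W. Newman,
Independent sets and eigenspaces,
Ph.D. thesis, University of Waterloo, 2004.

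\bibitem{Pyber}
L. Pyber,
A new generalization of the Erd\H{o}s--Ko--Rado theorem,
J. Combin. Theory Ser. A 43 (1986) 85--90.

\bibitem{ShT}
T. Shimizu and N. Tokushige,
A product theorem for $r$-cross intersecting families of subspaces,
preprint (2026); arXiv:2608.28013.

\bibitem{Suda}
S. Suda,
An incidence approach to cross-intersection in semilattices,
preprint (2026); arXiv:2610.32499.

\bibitem{ST}
S. Suda and H. Tanaka,
A cross-intersection theorem for vector spaces based on semidefinite programming,
Bull. Lond. Math. Soc. 46 (2014) 342--348; arXiv:1304.5466.

\bibitem{STT}
S. Suda, H. Tanaka and N. Tokushige,
A semidefinite programming approach to a cross-intersection problem with measures,
Math. Program. 166 (2017) 113--130; arXiv:1504.00135.

\bibitem{Tanaka}
H. Tanaka,
Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs,
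J. Combin. Theory Ser. A 113 (2006) 903--910.

\bibitem{TT}
H. Tanaka and N. Tokushige,
A semidefinite programming approach to cross $2$-intersecting families,
preprint (2025); arXiv:2503.14844.

\bibitem{Tokushige}
N. Tokushige,
The eigenvalue method for cross $t$-intersecting families,
J. Algebraic Combin. 38 (2013) 653--662.

\bibitem{Wilson}
R. M. Wilson,
The exact bound in the Erd\H{o}s--Ko--Rado theorem,
Combinatorica 4 (1984) 247--257.

\end{thebibliography}

\end{document}
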